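\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\SB}{{\mathscr B}}
\newcommand{\SP}{{\mathscr P}}
\newcommand{\SV}{{\mathscr V}}
\newcommand{\SX}{{\mathscr X}}
\newcommand{\SY}{{\mathscr Y}}
\newcommand{\hW}{{\widehat\CW}}
\newcommand{\hCS}{{\widehat{\mathcal S}}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\hZ}{{\widehat\CZ}}
\newcommand{\hL}{{\widehat{\mathbf L}}}
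\newcommand{\hB}{{\widehat{\mathbf B}}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\CFL}{{\mathbf C}^{\mathrm{FL}}}
\newcommand{\DF}{{\mathbb F}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DV}{{\mathbb V}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Sheaves on the alcoves in every characteristic]{Sheaves on the alcoves: Projectivity and multiplicities in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

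\begin{abstract}
Fiebig and Lanini constructed wall crossing functors and indecomposable projective sheaves on the set of alcoves over fields that satisfy the GKM-condition. We construct them over every field and every complete discrete valuation ring. We then show that the ranks of their subquotients are the Jordan--H\"older multiplicities of baby Verma modules, for every prime and every weight. This was known for primes above the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

Take an irreducible root system $R$ with Coxeter number $h$, and let $\CA$ be its set of alcoves, with the topology whose open sets are the ideals of the generic Bruhat order. A coefficient field $k$ determines a polynomial ring $S$ and the structure algebra $\CZ$, a combinatorial model for the equivariant cohomology of the Langlands dual flag variety.

Fiebig and Lanini defined a category of sheaves of $\CZ$-modules on $\CA$, with standard objects $\SV(A)$. Their main results \cite[Theorems 8.2 and 8.8]{FL15} provide exact self-adjoint wall crossing functors and, for each alcove $A$, a unique indecomposable projective $\SB(A)$ that maps onto $\SV(A)$. This object admits a Verma flag. They assume the GKM-condition, which excludes characteristic $2$, and characteristic $3$ in type $G_2$. The same condition is imposed in the later treatments \cite{FL18a,FL18b,Abe19}. For $p=\operatorname{char}k>h$ it is shown in \cite{FL18b,Abe19}, by means of \cite{AJS}, that the $\SB(A)$ compute the multiplicities of baby Verma modules.

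We remove both restrictions on the characteristic. Theorems \ref{thm-wall} and \ref{thm-proj} give wall crossing functors and projectives $\SB(A)$ when $k$ is any field or any complete discrete valuation ring. Now let $k$ have residue characteristic $p>0$. Let $Z(\mu)$ and $L(\mu)$ be the graded baby Verma module and the graded simple module with highest weight $\mu$ in characteristic $p$. Theorem \ref{thm-mult} states that, \emph{for every prime $p$},
$$
[Z(py-\rho):L(px-\rho)]=\rk\SB(A_x^-)_{[B]}.
$$
Here $px$ and $py$ are arbitrary weights such that $x$ and $y$ are conjugate under the affine Weyl group, $A_x^-$ is the lowest alcove with $x$ in its closure, and $B$ is any alcove with $y$ in its closure. These numbers determine all simple characters of the associated algebraic group. For $p<h$ there is no regular weight, so the formula cannot be obtained by translation from a regular block.

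When coroots become proportional in $S$, the definitions in \cite{FL15} have to be adapted. We define $\CZ$ by base change from $\DZ$, and we replace the reflexivity and local extension conditions by the requirement that all iterated wall crossings be sheaves. When the positive coroots are pairwise coprime in $S$, we also prove the theorems for the category of \cite{FL15} with its original definition. This case includes $k=\DZ_p$ for every $p$.

Riche and Williamson expressed the same multiplicities through the $p$-canonical basis for primes above roughly $2h$ \cite{RW21}. For arbitrary $p$, simple characters can be extracted from their tilting character formula \cite{RW22} by Sobaje's algorithm \cite{Sob}. Our proof uses neither these results nor \cite{AJS}.

Several ideas are borrowed. The description of sheaves by lattices follows \cite{Abe19}. Modules with Verma flags over structure algebras, and their relation to deformed category $\CO$, come from \cite{Fie}; for moment graphs of alcoves see \cite{Lan,Abe25}. We work with a $p$-adic deformation of the modular category $\CO$ (cf.~\cite{RS}) and take Whittaker coinvariants. This is modelled on Losev's treatment of the quantum category $\CO$ \cite{Los}, which adapts arguments of Rouquier and Soergel. Truncated projectives of the Steinberg block are used in a similar way by Situ \cite{Sit}.

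\subsection*{Contents}
Section \ref{sec-alc} fixes notation for alcoves. Section \ref{sec-str} treats $\CZ$ and its affine deformation $\hZ$ over the integers, and Section \ref{sec-sh} introduces sheaves over both algebras. Wall crossing functors are constructed in Section \ref{sec-wall}, and projectives in Section \ref{sec-proj}. In Section \ref{sec-O} we obtain projective $\hZ$-modules from representations. Section \ref{sec-mult} compares these with the $\SB(A)$ and proves the multiplicity formula.

\section{Alcove geometry}\label{sec-alc}

Let $V$ be the real span of $R$, let $R^+$ be a positive system with half sum $\rho$, and let $X$ and $X^\vee$ be the weight and coweight lattices. The letter $\gamma$ denotes elements of $\DZ R$, and $\gamma\ge0$ means that $\gamma$ is a sum of positive roots. Let $\hgt$ be the linear form on $V$ with value $1$ on the simple roots.

\subsection{Orbits}
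A \emph{hyperplane} is a set $H=H_{\alpha,n}=\{v\mid\langle v,\alpha^\vee\rangle=n\}$ with $\alpha\in R^+$ and $n\in\DZ$. The reflections $s_H$ generate the affine Weyl group $\hW$. We order each $\hW$-orbit $\Lambda\subset V$ by the relations $x\prec s_{H_{\alpha,n}}x$ for $\langle x,\alpha^\vee\rangle<n$. Ideals are called \emph{open}, and their complements \emph{closed}. We identify $\CA$ with the orbit of barycenters, and so obtain the generic Bruhat order.

The closure of an alcove $A$ contains exactly one point $\pi(A)$ of $\Lambda$. The map $\pi\colon\CA\to\Lambda$ is equivariant and order preserving. The stabilizer $\CW_x$ of $x$ acts simply transitively on the fibre $\CK_x=\pi^{-1}(x)$. Let $A_x^\pm\in\CK_x$ be the alcove that contains $x\pm\epsilon\rho$ for small $\epsilon>0$.

\subsection{The right action}
Let $\hCS$ be the set of simple affine reflections. For $s\in\hCS$, the alcove $As$ is the neighbour of $A$ across the wall of type $s$. This defines a right action that commutes with the left one. The fibres of $\pi$ are the orbits of the group generated by those $s$ with $\pi(As)=\pi(A)$. We use the following standard facts, see \cite{Lus}, \cite[II.6.6]{Jan} and \cite[Section 2]{FL15}.

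\begin{lemma}\label{lem-alc}
\begin{enumerate}
\item There is a function $\ell\colon\CA\to\DZ$ that increases by $1$ whenever a wall is crossed in the positive direction, and $A\prec B$ implies $\ell(A)<\ell(B)$. We have $A\preceq A+\gamma$ if and only if $\gamma\ge0$.
\item If $\CI$ is closed, then so are $\CI^\sharp=\CI\cup\CI s$ and $\CI^\flat=\CI\cap\CI s$. If $A\prec As$, then $\{\succeq A\}$ and $\{\succeq A\}\setminus\{A,As\}$ are closed and $s$-invariant.
\item Given $A$, let $\lambda\in X$ be the weight with $-1<\langle v-\lambda,\alpha^\vee\rangle<0$ for all $v\in A$ and all simple $\alpha$. There is a chain $A_\lambda^-\succ A_\lambda^-s_1\succ\dots\succ A_\lambda^-s_1\cdots s_n=A$ with $s_i\in\hCS$.
\end{enumerate}
\end{lemma}

\section{The structure algebras}\label{sec-str}

Let $\hS=\Sym_\DZ(\DZ R^\vee\oplus\DZ\delta)$, with generators in degree $2$, and let $S_\DZ=\hS/(\delta)$. We view $X^\vee\oplus\DZ\delta$ as a $\hW$-module of affine functions on $V$, with $\delta$ the constant function $1$. For $H=H_{\alpha,n}$ set $a_H=\alpha^\vee-n\delta$. Then $s_H$ acts trivially modulo $a_H$. Every coroot belongs to a basis of $\DZ R^\vee$. Hence the $a_H$ are pairwise non-associate primes of $\hS$, and the positive coroots are pairwise non-associate primes of $S_\DZ$.

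\begin{definition}
For a subset $\CF$ of an orbit, $\hZ(\CF)$ is the ring of functions $z\colon\CF\to\hS$ with $z(x)\equiv z(s_Hx)\bmod a_H$ whenever $x,s_Hx\in\CF$. We set $\hZ=\hZ(\CA)$. The ring $\CZ_\DZ$ consists of the functions $\CA\to S_\DZ$ that satisfy these congruences and are \emph{periodic}, i.e.\ constant on $\DZ R$-orbits.
\end{definition}

We view $\hZ(\Lambda)$ as a subring of $\hZ$ via $\pi$.

\subsection{Schubert classes}
Let $\CH(A,y)$ be the set of hyperplanes that strictly separate the alcove $A$ from the point $y$. The equivariant Schubert classes of the partial affine flag varieties give the following, see \cite{KK}, \cite[Section 11.1]{Kum}, and \cite{Bil} for a formula with integer coefficients.

\begin{proposition}\label{prop-KK}
For $A\in\CA$ and $y\in\Lambda$ there is a homogeneous $\xi_{A,y}\in\hZ(\Lambda)$ with $\xi_{A,y}(y)=\prod_{H\in\CH(A,y)}a_H$, and with $\xi_{A,y}(y')=0$ if $y'\ne y$ and $|\CH(A,y')|\le|\CH(A,y)|$.
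\end{proposition}

\begin{lemma}\label{lem-basis}
\begin{enumerate}
\item For $A\in\CK_x$, the $\xi_{A,B}$ with $B\in\CK_x$ restrict to an $\hS$-basis of $\hZ(\CK_x)$.
\item For $\lambda\in X$, restriction to $\CK_\lambda$ identifies $\CZ_\DZ$ with $\hZ(\CK_\lambda)/(\delta)$.
\item Let $x\in\Lambda$. The elements in (1) restrict to a basis of $\hZ(\CK_y)$ for every $y\in\Lambda$, and they form a basis of $\hZ$ over $\hZ(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements in (1) are independent by triangularity. Suppose that $z\in\hZ(\CK_x)$ vanishes on all alcoves closer to $A$ than $B$ is. Then it vanishes on $s_HB$ for all $H\in\CH(A,B)$, so $\xi_{A,B}(B)$ divides $z(B)$. Induction gives (1). The set $\CK_\lambda$ represents the $\DZ R$-orbits, so $\CZ_\DZ$ is the ring of functions $\CK_\lambda\to S_\DZ$ that satisfy the congruences. The same argument over $S_\DZ$ gives (2).

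For (3), call the elements $\xi_1,\dots,\xi_m$. Each hyperplane through $y$ halves $\CK_y$. So by (1), the matrix of values of a basis of $\hZ(\CK_y)$ has determinant $\pm\prod_{H\ni y}a_H^{m/2}$. For $w\in\hW$ put $d(w)=\det(\xi_i(wB))_{i,B\in\CK_x}$. Comparing degrees, we get $d(w)=c(w)\,w(d(1))$ with $c(w)\in\DZ$, and we have to show that $c(w)=\pm1$. If $wx\notin H$, then modulo $a_H$ we have $d(s_Hw)\equiv d(w)$ and $s_Hw(d(1))\equiv w(d(1))\not\equiv0$. Hence $c(s_Hw)=c(w)$. Every point of $\Lambda$ is reached from $x$ by such steps, which proves the first claim.

Thus each $z\in\hZ$ is uniquely of the form $\sum z_i\xi_i$ with functions $z_i\colon\Lambda\to\hS$. For $y\notin H$ the function $\sum(z_i(y)-z_i(s_Hy))\xi_i$ vanishes on $\CK_y$ modulo $a_H$, while the determinant does not. So $z_i\in\hZ(\Lambda)$.
\end{proof}

\subsection{Demazure operators}
Fix $s\in\hCS$. If $H$ is the common wall of $A$ and $As$, let $a_{A,s}=\pm a_H$, with the sign that makes it positive on $A$. For a function $z$ on $\CA$ put $z^s(A)=z(As)$ and $(\partial_sz)(A)=(z(A)-z(As))/a_{A,s}$. A superscript $s$ on a ring denotes the subring of functions with $z=z^s$.

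\begin{lemma}\label{lem-dem}
\begin{enumerate}
\item $\partial_s$ maps $\hZ$ to $\hZ^s$ and $\CZ_\DZ$ to $\CZ_\DZ^s$.
\item There is $u\in\hZ$ of degree $2$ with $\partial_su=1$ that is periodic modulo $\delta$. We have $\hZ=\hZ^s\oplus u\hZ^s$ and $\CZ_\DZ=\CZ^s_\DZ\oplus u\CZ^s_\DZ$.
\item Every element of $\CZ_\DZ$ is the reduction modulo $\delta$ of an element of $\hZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $z-z^s$ and $A\mapsto a_{A,s}$ satisfy the congruences. If $a_{A,s}\not\equiv0\bmod a_H$, we may divide, and $\partial_sz$ has congruent values at $A$ and $s_HA$. Otherwise $s_HA=As$ (for $\CZ_\DZ$: $s_HA\in As+\DZ R$), and the two values are equal.

(2) Fix an alcove $A_0$ with $s$-wall $H$. Roots are primitive in $\DZ R$, so there is $\varpi\in X^\vee$ with $\varpi-s_H\varpi=a_{A_0,s}$. The function $u(wA_0)=w\varpi-\varpi$ takes values in $\DZ R^\vee\oplus\DZ\delta$ and has the required properties. The decompositions are $z=(z-u\partial_sz)+u\partial_sz$.

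(3) Let $z$ be a homogeneous element of the sum of $\CZ_\DZ$ and the reduction of $\hZ$. Suppose that $z$ vanishes at distance $<n$ from $A_0$. If $B=A_0s_1\cdots s_n$ has distance $n$, then
$$
z(B)/\xi_{A_0,B}(B)=\pm(\partial_{s_1}\cdots\partial_{s_n}z)(A_0),
$$
and this lies in $S_\DZ$ by (1). After subtracting homogeneous multiples of these finitely many $\xi_{A_0,B}$, the function vanishes at distance $\le n$. For $2n>\deg z$ nothing has to be subtracted. So $z$ is a finite combination of reductions of Schubert classes.
\end{proof}

\section{Sheaves on orbits}\label{sec-sh}

\subsection{Base rings}
A \emph{base ring} is a domain $T$ with a homomorphism $\hS\to T$ that sends no $a_H$ to zero. Its field of fractions is $Q$. If $\delta=0$ in $T$, we set $\CZ=\CZ_\DZ\otimes_{S_\DZ}T$. By Lemma \ref{lem-basis} this is a ring of periodic functions, and $\CZ\otimes Q$ consists of all periodic functions $\CA\to Q$. The following base rings are called \emph{local}, and $\fm$ denotes their maximal (graded) ideal.
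\begin{itemize}
\item $S=\Sym_k(\Gamma\otimes k)$ with $\delta\mapsto0$. Here $k$ is a field or a complete discrete valuation ring, and $\DZ R^\vee\subset\Gamma\subset X^\vee$ is a lattice such that no coroot vanishes in $\Gamma\otimes k$. The choice $\Gamma=\DZ R^\vee$ works for every $k$. The choice in \cite{FL15} is $\Gamma=X^\vee$.
\item The ring $D$ of power series over $\DZ_p$ in the simple coroots, with $\delta\mapsto p$, and its quotient $\ol D=D/(p)$.
\end{itemize}
Over $S$ everything is graded, and only homogeneous elements are inverted in $Q$. Over ungraded rings the grading shifts are to be ignored.

\subsection{Lattices}
A \emph{lattice} on $\Lambda$ is a torsion free $T$-module $M$ with a decomposition $M\otimes Q=\bigoplus_{x\in\Lambda}M_x$ whose \emph{support} $\{x\mid M_x\ne0\}$ is finite. Functions on $\Lambda$ act on $M\otimes Q$ componentwise. For closed $\CI$ and open $\CJ$ put
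$$
M_\CI=M\cap\bigoplus_{x\in\CI}M_x,\qquad M^\CJ=M/M_{\Lambda\setminus\CJ}.
$$
The \emph{subquotient} $M_{[x]}$ is the image of $M_{\succeq x}$ in $M_x$.

We call $M$ a \emph{sheaf} if the presheaf $\CJ\mapsto M^\CJ$ is one, i.e.\ if $M_{\CI\cup\CI'}=M_\CI+M_{\CI'}$ for all closed $\CI,\CI'$. By induction on the support, this holds if and only if the image of $M_\CI$ in $M_x$ is $M_{[x]}$ whenever $x$ is minimal in a closed set $\CI$. For a sheaf and closed sets $\CI'\subset\CI$, the module $M_{[\CK]}=M_\CI/M_{\CI'}$ depends only on $\CK=\CI\setminus\CI'$.

A sheaf \emph{admits a Verma flag} if all $M_{[x]}$ are free of finite rank. Lifting their bases to the $M_{\succeq x}$ gives a basis of $M$ that contains a basis of each $M_\CI$. We call such a basis \emph{adapted}. The \emph{character} of $M$ is the function $\ch M\colon x\mapsto\rk M_{[x]}$. The \emph{standard object} $\SV(x)$ is $T$, placed at $x$.

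\begin{definition}
\begin{enumerate}
\item $\hL_T(\Lambda)$ is the category of $\hZ(\Lambda)$-stable lattices. Its morphisms are the $T$-linear maps $f$ with $f(M_x)\subset N_x$. The objects with a Verma flag form the full subcategory $\hB_T(\Lambda)$.
\item If $\delta=0$ in $T$, then $\bL_T$ is the category of $\CZ$-stable lattices on $\CA$. Its morphisms are the $T$-linear maps with $f(M_A)\subset\bigoplus_{\gamma\ge0}N_{A+\gamma}$. A morphism is \emph{negligible} if $f(M_A)\subset\bigoplus_{\gamma>0}N_{A+\gamma}$ for all $A$.
\end{enumerate}
\end{definition}

A short complex of sheaves is \emph{exact} if it is exact on all subquotients (cf.~\cite[Lemma 4.11]{FL15}). By an \emph{epimorphism} we mean a morphism of sheaves that is surjective on all subquotients, or equivalently on all $M_\CI$. An object $P$ of a category of sheaves is \emph{projective} if $\Hom(P,\cdot)$ turns epimorphisms into surjections.

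\begin{lemma}\label{lem-dict}
The sheaves in $\bL_T$ form a category equivalent to that of flabby, finitely supported sheaves of $T$-torsion free $\CZ$-modules on $\CA$ that satisfy the support condition of \cite{FL15}: each $z\in\CZ$ acts on the subquotient at $A$ by $z(A)$. In particular, its idempotents split.
\end{lemma}

\begin{proof}
The ring $\CZ\otimes Q$ separates the $\DZ R$-orbits. So by Lemma \ref{lem-alc}(1), the morphisms of $\bL_T$ are the $\CZ$-linear maps that respect all $M_\CI$. This gives full faithfulness. Given a sheaf as in the statement, let $M$ be its global sections and $M_\CI$ the sections that vanish outside $\CI$. Choose a $\CZ$-stable complement $M_A$ of $M_{\succ A}\otimes Q$ in $M_{\succeq A}\otimes Q$. If $A$ is minimal in $\CI$, flabbiness and the sheaf property give $M_{\succeq A}/M_{\succ A}\cong M_\CI/M_{\CI\setminus\{A\}}$. Hence $M_\CI\otimes Q=\bigoplus_{A\in\CI}M_A$, and $z$ acts on $M_A$ by $z(A)$.
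\end{proof}

Let $T^\emptyset$ be obtained from $T$ by inverting all $a_H$. By Proposition \ref{prop-KK}, every $T^\emptyset$-valued function on a finite subset of $\Lambda$ comes from $\hZ(\Lambda)\otimes T^\emptyset$. So the morphisms of $\hL_T(\Lambda)$ are the $\hZ(\Lambda)\otimes T$-linear maps, and $M\otimes T^\emptyset=\bigoplus_xM_{[x]}\otimes T^\emptyset$ for $M\in\hB_T(\Lambda)$. Consequently a homomorphism $T\to T'$ of base rings induces a \emph{base change} functor $\hB_T(\Lambda)\to\hB_{T'}(\Lambda)$. It preserves adapted bases, so it commutes with forming $M_\CI$, $M^\CJ$ and $M_{[x]}$.

\subsection{A criterion for Verma flags}
Let $T=\hS$ or $T=D$. These rings are factorial, and the $a_H$ are pairwise non-associate primes in both. Let $\fp$ be a prime of height one. A \emph{$\fp$-pair} is a set $\{x,s_Hx\}$ with $x\notin H$ and $a_H\in\fp$. Distinct $\fp$-pairs are disjoint. For a finite set $\CF\subset V$, let $\CE_\fp(\CF)$ be the ring of functions $\CF\to T_\fp$ that are constant modulo $\fp$ on each $\fp$-pair in $\CF$.

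\begin{lemma}\label{lem-sep}
\begin{enumerate}
\item Let $E$ be a $T_\fp$-algebra of functions $\CF\to T_\fp$. Suppose that for all $x\ne y$ there is $z\in E$ such that $z(x)-z(y)$ is a uniformizer if $\{x,y\}$ is a $\fp$-pair, and a unit otherwise. Then $E\supset\CE_\fp(\CF)$.
\item For $\CF\subset\Lambda$, the restriction of $\hZ(\Lambda)\otimes T_\fp$ to $\CF$ is $\CE_\fp(\CF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $E$ contains the characteristic functions of the pairs and of the remaining points. On a pair, $1$ and $z$ span all congruent values. This proves (1).

For (2) we check the hypothesis of (1). For $A\in\CK_x$, the class $\xi_{A,y}$ vanishes at $x$, and its value at $y$ is a product of distinct $a_H$. This serves our purpose unless $a_H\in\fp$ for some $H\in\CH(A,y)$ and $y\ne s_Hx$. In that case take $\xi_{s_HA,y}$. It is a unit at $y$, and it vanishes at $s_Hx$, hence at $x$ modulo $\fp$.
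\end{proof}

\begin{lemma}\label{lem-flag}
Let $M\in\hL_T(\Lambda)$, and enumerate its support as $x_1,\dots,x_n$ such that $x_i\succ x_j$ implies $i<j$. Put $M_i=M\cap\bigoplus_{j\le i}M_{x_j}$. If all $M_i/M_{i-1}$ are free of finite rank, then $M$ admits a Verma flag and $M_{[x_i]}=M_i/M_{i-1}$.
\end{lemma}

\begin{proof}
Suppose that $x_i$ and $x_{i+1}$ are incomparable. Then they form a $\fp$-pair for no $\fp$. By Lemma \ref{lem-sep}, the two projections preserve every height one localization of the free module $M_{i+1}/M_{i-1}$, hence the module itself. So exchanging $x_i$ and $x_{i+1}$ does not change the successive quotients, viewed inside the $M_x$. Any two admissible enumerations are related by such exchanges. If $x$ is minimal in a closed set $\CI$, there is an enumeration that lists the points in $\CI$ first, with $x$ the last of them. Hence the image of $M_\CI$ in $M_x$ does not depend on $\CI$.
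\end{proof}

\section{Wall crossing functors}\label{sec-wall}

\subsection{Translation functors}
Let $T=\hS$ or $T=D$. Restriction of scalars gives a functor $\pi_*\colon\hL_T(\CA)\to\hL_T(\Lambda)$. Its left and right adjoints are
$$
\pi^*N=\hZ\otimes_{\hZ(\Lambda)}N,\qquad \pi^!N=\Hom_{\hZ(\Lambda)}(\hZ,N).
$$
By Lemma \ref{lem-basis} these are lattices whose component at $B$ is $N_{\pi(B)}$.

\begin{proposition}\label{prop-trans}
The functors $\pi_*,\pi^*,\pi^!$ preserve Verma flags and epimorphisms between objects with Verma flags. For $N\in\hB_T(\Lambda)$ and $B\in\CK_y$ we have
$$
(\pi^*N)_{[B]}=\Big(\prod_{H\in\CH(A_y^-,B)}a_H\Big)N_{[y]}.
$$
\end{proposition}

\begin{proof}
For $\pi_*$ use $(\pi_*M)_\CI=M_{\pi^{-1}\CI}$. By Lemma \ref{lem-basis}(3), a filtration of $N$ by its subquotients induces filtrations of $\pi^*N$ and $\pi^!N$ with successive quotients $\hZ(\CK_y)\otimes_\hS N_{[y]}$ and $\Hom_\hS(\hZ(\CK_y),N_{[y]})$. Refine the first with the basis $\xi_{A_y^-,B}$, and the second with the dual of the basis $\xi_{A_y^+,B}$. In both cases the vector indexed by $B$ is supported on $B$ and on alcoves of larger length $\ell$. So Lemma \ref{lem-flag} applies. It gives the formula, and it identifies both subquotients at $B$ with $N_{[y]}$, naturally in $N$.
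\end{proof}

\subsection{The construction of $\vartheta_s$}
Let $T$ be any base ring, fix $s\in\hCS$, and let $u$ be as in Lemma \ref{lem-dem}. For $M$ in $\hL_T(\CA)$ or in $\bL_T$ put $(\vartheta_sM)_A=M_A\oplus M_{As}$ and $\iota(m)_A=(m_A,m_{As})$. Define
$$
\vartheta_sM=\big(\iota M\oplus u\,\iota M\big)[1].
$$
By Lemma \ref{lem-dem} this is $\hZ\otimes_{\hZ^s}M$ in the first case and $\CZ\otimes_{\CZ^s}M[1]$ in the second. So $\vartheta_s$ is an endofunctor of both categories. In the first case it is $\pi^*\pi_*$ for the orbit of a generic point on a wall of type $s$.

\begin{lemma}\label{lem-adj}
In both categories $\Hom(\vartheta_sM,N)\cong\Hom(M,\vartheta_sN)$ naturally. The bijection is given by the same formula in both categories and over all base rings, and in $\bL_T$ it preserves negligibility.
\end{lemma}

\begin{proof}
Consider the $T$-linear maps $\phi\colon M\to N$ that send each $M_A\oplus M_{As}$ into $\bigoplus_{\gamma\ge0}(N_{A+\gamma}\oplus N_{As+\gamma})$. In the case of $\hL_T(\CA)$ only $\gamma=0$ is allowed. Define
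$$
f(\iota m+u\,\iota m')=\phi(m)+u\phi(m'),\qquad g(m)=u\,\iota\phi(m)-\iota\phi(u^sm).
$$
The function $u-u(As)$ vanishes on all allowed $As+\gamma$. We have $(\vartheta_sM)_A=(u-u(As))\iota(M_A\oplus M_{As})$, and $g(m)=(u-u(As))\iota\phi(m)$ for $m\in M_A$. So $f$ and $g$ are morphisms. Every $f$ arises from $\phi=f\iota$. If $g=\iota\phi'+u\,\iota\phi$ is a morphism, then the vanishing of $g(M_A)$ at the $As+\gamma$ forces $\phi'=-\phi\circ u^s$. Finally, both $f$ and $g$ are negligible exactly when the part of $\phi$ with $\gamma=0$ vanishes.
\end{proof}

\subsection{The category $\bC$}
Suppose that $\delta=0$ in $T$. For $\lambda\in X$ let $\ul{\CK_\lambda}$ be $\CZ$, viewed as a lattice supported on $\CK_\lambda$.

\begin{definition}
$\bC_T$ is the full subcategory of $\bL_T$ of all $M$ such that $\vartheta_{s_n}\cdots\vartheta_{s_1}M$ is a sheaf for all $n\ge0$ and $s_i\in\hCS$.
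\end{definition}

By Lemma \ref{lem-dict} it is closed under direct sums and summands.

\begin{theorem}\label{thm-wall}
\begin{enumerate}
\item If $M\in\bL_T$ is a base change of an object of $\hB_\hS(\CA)$ or $\hB_D(\CA)$, then $M\in\bC_T$. Every such base change is $\CZ$-stable. In particular, $\SV(A)$ and $\ul{\CK_\lambda}$ are objects of $\bC_T$ with Verma flags.
\item The functor $\vartheta_s\colon\bC_T\to\bC_T$ is exact and self-adjoint, and it preserves epimorphisms and Verma flags. For $s$-invariant open $\CJ$ we have $(\vartheta_sM)^\CJ\cong\CZ\otimes_{\CZ^s}M^\CJ[1]$. For $A\prec As$ we have, naturally in $M$,
$$
(\vartheta_sM)_{[A]}\cong M_{[A,As]}[1],\qquad(\vartheta_sM)_{[As]}\cong M_{[A,As]}[-1].
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Base changes are $\CZ$-stable by Lemma \ref{lem-dem}(3). Wall crossing commutes with base change, and over $\hS$ and $D$ it preserves Verma flags by Proposition \ref{prop-trans}. By Lemma \ref{lem-basis}, $\ul{\CK_\lambda}$ is the base change of $\pi^*\SV(\lambda)$. This proves (1).

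If $\CI$ is closed and $s$-invariant, then $(\vartheta_sM)_\CI=\iota M_\CI\oplus u\,\iota M_\CI$. This gives the formula for sections. By Lemma \ref{lem-alc}(2) it also gives
$$
(\vartheta_sM)_{[A,As]}=\{(n,n')\in M_{[A,As]}^2\mid n-n'\in a_{A,s}M_{[A,As]}\}[1],
$$
from which we read off the two subquotients. The module $M_{[A,As]}$ is naturally an extension of $M_{[A]}$ by $M_{[As]}$. Together with Lemma \ref{lem-adj} this proves the rest of (2).
\end{proof}

\subsection{The local extension condition}
Suppose that the positive coroots are pairwise coprime in $S$. This holds under the GKM-condition, and also for $k=\DZ_p$ and $\Gamma=\DZ R^\vee$. The proof of Lemma \ref{lem-basis}(1) then shows that $\CZ$ consists of all periodic functions $\CA\to S$ that satisfy the congruences, as in \cite{FL15}. Let $S^\alpha$ be obtained by inverting all positive coroots except $\alpha^\vee$. In $\CZ\otimes S^\alpha$ only the congruences modulo $\alpha^\vee$ remain. An \emph{$\alpha$-string} is an orbit in $\CA$ of the group generated by the $s_{H_{\alpha,n}}$, $n\in\DZ$.

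The category $\CFL$ of \cite{FL15} consists of the sheaves $M\in\bL_S$ with two properties. First, all sections are \emph{reflexive}: $M^\CJ=\bigcap_\alpha M^\CJ\otimes S^\alpha$. Second, the \emph{local extension condition} holds: each $M\otimes S^\alpha$ is isomorphic to a direct sum of sheaves supported on single $\alpha$-strings. The next statement is essentially in \cite{FL15,Abe19} when $2$ is invertible.

\begin{proposition}\label{prop-FL}
The category $\CFL$ contains $\SV(A)$ and $\ul{\CK_\lambda}$, and it is closed under direct summands and under all $\vartheta_s$. In particular $\CFL\subset\bC_S$.
\end{proposition}

\begin{proof}
The sections of $\SV(A)$ and $\ul{\CK_\lambda}$ are free, and the idempotents of $\CZ\otimes S^\alpha$ give the required decompositions.

Reflexivity passes to summands. Let $e$ be an idempotent endomorphism of a sum $\bigoplus M_\Sigma$ over the $\alpha$-strings $\Sigma$, and let $e_0$ be its diagonal part. Then $e-e_0$ is negligible. The negligible endomorphisms form a nilpotent ideal. So some polynomial in $e_0$ is an idempotent conjugate to $e$, and the image of $e$ decomposes along strings.

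Now let $M\in\CFL$, let $\CI$ be closed, and put $\CK=\CI^\sharp\setminus\CI^\flat$. Let $u^-(C)$ be the value of $u$ at the smaller of $C$ and $Cs$. This function is periodic. We claim that $u^-(C)\equiv u^-(s_HC)\bmod a_H$ if $C,s_HC\in\CK$. We may assume that $C\prec Cs$, and the claim is clear if $s_HC\prec s_HCs$. Otherwise $Cs$ and $s_HC$ lie in $\CI$, while $C$ and $s_HCs$ do not. Then $C\prec s_HC$ and $s_HCs\prec Cs$, so $H$ separates $C$ from $Cs$. Hence $s_HC=Cs$, and the claim follows.

So on the intersection of $\CK$ with an $\alpha$-string, $u^-$ agrees with an element of $\CZ\otimes S^\alpha$. Therefore $u^-$ preserves each $M_{[\CK]}\otimes S^\alpha$. It preserves $M_{[\CK]}$ as well, since this kernel of a restriction map is reflexive. Now $\iota m+u\,\iota m'$ lies in $(\vartheta_sM)_\CI$ if and only if $m,m'\in M_{\CI^\sharp}$ and $m=-u^-m'$ in $M_{[\CK]}$. Up to shifts, projection to $m'$ thus gives an exact sequence
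$$
0\to M_{\CI^\flat}\to(\vartheta_sM)_\CI\to M_{\CI^\sharp}\to0.
$$
Removing a minimal element $A$ from $\CI$ removes $\{A,As\}$ from $\CI^\flat$ if $A\prec As$, and from $\CI^\sharp$ otherwise, and it leaves the other set unchanged. So the image of $(\vartheta_sM)_\CI$ at $A$ is $M_{[A,As]}$ or $a_{A,s}M_{[A,As]}$, respectively. This does not depend on $\CI$, hence $\vartheta_sM$ is a sheaf. Its sections are extensions of $M/M_{\CI^\sharp}$ by $M/M_{\CI^\flat}$, hence reflexive.

Finally, $\vartheta_sM_\Sigma$ is supported on $\Sigma\cup\Sigma s$. If $\Sigma s\ne\Sigma$, then the $s$-walls of the alcoves in $\Sigma$ are not parallel to $H_{\alpha,0}$, so $\Sigma s$ does not meet $\Sigma+\DZ R$. The characteristic function of $\Sigma+\DZ R$ lies in $\CZ\otimes S^\alpha$ and splits $\vartheta_sM_\Sigma$.
\end{proof}

\section{Projective objects}\label{sec-proj}

\subsection{Multiplicities of direct summands}
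Let $T$ be local. For a sheaf $P$ with a Verma flag, let $m_x(P)$ be the rank modulo $\fm$ of the evaluation pairing
$$
\Hom(P,\SV(x))\times P_{[x]}\to T.
$$
In the graded case we allow morphisms of all degrees here. The number $m_x(P)$ is additive in $P$. It is non-zero if and only if $P$ has an epimorphism onto a shift of $\SV(x)$. It equals $\ch P(x)$ if $x$ is minimal in the support. Morphisms from $P$ to objects supported on an open set $\CJ$ factor over $P^\CJ$, so $m_x(P^\CJ)=m_x(P)$ for $x\in\CJ$.

The endomorphism ring of $P$ is finite over one of the complete local rings $k$, $D$, $\ol D$. So the Krull--Schmidt theorem holds for sheaves with Verma flags.

\begin{lemma}\label{lem-KS}
Consider one of the categories $\bC_S$, $\bC_{\ol D}$, $\CFL$, or the objects of $\hB_D(\Lambda)$ supported on a fixed open set. Let $P$ be an indecomposable projective with a Verma flag. Then its support has a smallest element $x$, we have $\ch P(x)=m_x(P)=1$, and $m_y(P)=0$ for $y\ne x$. If $P$ is shifted so that it maps onto $\SV(x)$, it is a summand of every projective with an epimorphism onto $\SV(x)$.
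\end{lemma}

\begin{proof}
If $\sum_ym_y(P)\ge2$, there is an epimorphism $(f,g)$ from $P$ onto a sum of two shifted standard objects. Lifting $(f,0)$ along it gives an endomorphism $e$ with $fe=f$ and $ge=0$. Neither $e$ nor $1-e$ is invertible, although the endomorphism ring is local. So $\sum_ym_y(P)=1$, which proves the first claims. If $P'$ is projective and maps onto $\SV(x)$, there are morphisms $P\to P'\to P$ over $\SV(x)$. For their composition $e$, the map $1-e$ is not invertible, so $e$ is.
\end{proof}

Thus for a projective $P'$ with a Verma flag, $m_x(P')$ is the multiplicity, up to shifts, of the indecomposable projective that belongs to $x$.

\subsection{Constructing the projectives}
For each alcove $A$ choose $\lambda$ and $s_1,\dots,s_n$ as in Lemma \ref{lem-alc}(3), and put
$$
\Theta=\vartheta_{s_n}\cdots\vartheta_{s_1},\qquad\Theta^\vee=\vartheta_{s_1}\cdots\vartheta_{s_n},\qquad\SY_A=\Theta\,\ul{\CK_\lambda}.
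$$

\begin{theorem}\label{thm-proj}
Let $T=S$, for any field or complete discrete valuation ring $k$, or let $T=\ol D$.
\begin{enumerate}
\item For each $A\in\CA$ there is, up to isomorphism, exactly one indecomposable projective $\SB(A)$ in $\bC_T$ with an epimorphism onto $\SV(A)$. It admits a Verma flag.
\item Every projective with a Verma flag is a direct sum of shifts of objects $\SB(A)$.
\item The character $b_A$ of $\SB(A)$ depends only on the characteristic of $T/\fm$.
\item If the positive coroots are pairwise coprime in $S$, then $\SB(A)\in\CFL$, and (1) and (2) hold in $\CFL$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\CI_\lambda=\bigcup_{\gamma\ge0}\CK_{\lambda+\gamma}=\pi^{-1}\{\succeq\lambda\}$ is closed. A $\CZ$-linear map $\ul{\CK_\lambda}\to N$ is a morphism if and only if it sends $1$ into $N_{\CI_\lambda}$. So
\begin{equation}\label{eq-hom}
\Hom(\SY_A,N)\cong\Hom(\ul{\CK_\lambda},\Theta^\vee N)\cong(\Theta^\vee N)_{\CI_\lambda},
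\end{equation}
degree by degree. By Theorem \ref{thm-wall}, $\SY_A$ is projective and admits a Verma flag. Induction along the chain, using Lemma \ref{lem-alc}(2), shows that $A$ is the smallest element of its support and that $\ch\SY_A(A)=1$. Now Lemma \ref{lem-KS} gives (1) and (2), with $\SB(A)$ a shift of a summand of $\SY_A$. Proposition \ref{prop-FL} gives (4).

By \eqref{eq-hom}, the pairing that defines $m_C(\SY_A)$ is the base change of a pairing between free $S_\DZ$-modules. So $m_C(\SY_A)$ is the rank over $T/\fm$ of an integer matrix that does not depend on $T$. The equation $b_A=\ch\SY_A-\sum_{C\succ A}m_C(\SY_A)b_C$ determines $b_A(B)$ by induction on $\ell(B)-\ell(A)$. This proves (3).
\end{proof}

In case (4) the kernel $\SB(A)_{\succ A}$ of $\SB(A)\to\SV(A)$ also lies in $\CFL$. So uniqueness still holds if projectivity is tested only on short exact sequences. Under the GKM-condition we therefore recover the objects of \cite{FL15}, up to a shift.

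\begin{lemma}\label{lem-inv}
We have $b_{A+\gamma}(B+\gamma)=b_A(B)$. If $A\prec As$, then $b_A(Bs)=b_A(B)$ for all $B$.
\end{lemma}

\begin{proof}
Relabelling by $\gamma$ is an autoequivalence of $\bC_T$. If $A\prec As$, then $A$ is minimal in the support of the projective $\vartheta_s\SB(A)$, so a shift of $\SB(A)$ is a summand of it. The module $(\vartheta_s\SB(A))_{[B,Bs]}$ is free over the (graded) local ring $T\oplus Tu$ of functions on $\{B,Bs\}$. Hence its summand $\SB(A)_{[B,Bs]}$ is free as well, and the two ranks agree.
\end{proof}

\section{A $p$-adic category $\CO$}\label{sec-O}

Fix a prime $p$. Let $G$ be the simply connected Chevalley group of type $R$ with maximal torus $\mathsf T$. Let $\fg=\fn^-\oplus\fh\oplus\fn$ be its Lie algebra over $\DZ$, so that $\fh=\DZ R^\vee$, and let $e_\alpha,f_\alpha$ be Chevalley root vectors.

Let $Z(\mu)$ and $L(\mu)$ be the baby Verma module and the simple $G_1\mathsf T$-module with highest weight $\mu$ in characteristic $p$. We use three facts from \cite[II.3 and II.9]{Jan}, all valid for every $p$.
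\begin{itemize}
\item $\ch Z(\mu)=e^\mu\prod_{\alpha\in R^+}(1-e^{-p\alpha})/(1-e^{-\alpha})$.
\item If $\mu$ is restricted and $\nu\in X$, then $L(\mu+p\nu)$ is the simple $G$-module with highest weight $\mu$, with its grading shifted by $p\nu$. It is simple over $\fg$.
\item $Z((p-1)\rho)$ is simple.
\end{itemize}
For $x,y\in\frac1pX$ set $d_x(y)=[Z(py-\rho):L(px-\rho)]$. Let $\kappa$ be Kostant's partition function, and define an operator on functions by
$$
(\sK f)(y)=\sum_{\gamma\ge0}\kappa(\gamma)f(y-\gamma).
$$
It is unitriangular, hence invertible, on functions whose support is bounded below in height.

\subsection{Deformed projectives}
Let $\bU^-=U(\fn^-)$, without divided powers. Let $\bU^+$ be the ring generated by the divided powers $e_\alpha^{(n)}$. The adjoint action of $\bU^+$ preserves $U(\fg)$, so $\bU=U(\fg)\bU^+=\bU^-\otimes U(\fh)\otimes\bU^+$ is a subring of $U(\fg_\DQ)$. Let $\tau\colon\fh\to D$ be the inclusion.

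Fix a real number $t$ and put $\CJ_t=\{x\mid\hgt x\le t\}$. For a $D$-algebra $K$, let $\CO^t_K$ be the category of $X$-graded $\bU\otimes K$-modules $N$ such that $\fh$ acts on $N_\mu$ by $\mu-\tau$, and $N_{px-\rho}=0$ for $x\notin\CJ_t$. For $x\in\frac1pX\cap\CJ_t$ it contains the Verma module $\Delta_K(x)$, which is free over $\bU^-\otimes K$ on a generator of degree $px-\rho$. The simple quotient of $\Delta_{\DF_p}(x)$ is $L(px-\rho)$. Over the fraction field $Q$ of $D$, the Verma modules are simple and have no extensions.

Let $\widetilde P(x)\in\CO_D^t$ be induced from the quotient of $\bU^+\otimes D$, with $1$ placed in degree $px-\rho$, by the degrees that are not allowed. It represents the functor $N\mapsto N_{px-\rho}$. It has a finite filtration by Verma modules, ordered by decreasing height. Its endomorphism ring is finite over $D$, so it has a summand $P(x)$ that is a projective cover of $L(px-\rho)$.

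The functor $\Hom(P(x),\cdot)$ is a summand of a weight space functor. So it commutes with base change, and it sends modules with a Verma filtration to free $D$-modules of finite rank. Computing the rank of $\Hom(P(x),\Delta_D(y))$ over $Q$ and over $\DF_p$, we obtain
\begin{equation}\label{eq-BGG}
[P(x)\otimes Q:\Delta_Q(y)]=[\Delta_{\DF_p}(y):L(px-\rho)]=(\sK d_x)(y)\qquad(y\in\CJ_t).
\end{equation}
The last equality holds because $\ch\Delta(y)=\sum_\gamma\kappa(\gamma)\ch Z(p(y-\gamma)-\rho)$.

\subsection{Whittaker coinvariants}
Let $\psi\colon\bU^-\to\DZ$ be the character that sends $f_\alpha$ to $1$ if $\alpha$ is simple and to $0$ otherwise. Put $\DV N=\DZ_\psi\otimes_{\bU^-}N$. This functor commutes with base change, is exact on modules with a Verma filtration, and sends $\Delta_K(x)$ to $K$. If $N\in\CO_D^t$ is a summand of a module with a Verma filtration, then the isotypic decomposition of $N\otimes Q$ gives a decomposition of $\DV N\otimes Q$ indexed by $\frac1pX$.

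\begin{lemma}\label{lem-ff}
For such $N$, the functor $\DV$ identifies $\Hom(P(x),N)$ with the module of maps $\DV P(x)\to\DV N$ that respect the decompositions. This module is a direct summand of $\Hom_D(\DV P(x),\DV N)$.
\end{lemma}

\begin{proof}
We first show that a non-zero submodule of $\Delta_{\DF_p}(y)$ has non-zero image in $\DV\Delta_{\DF_p}(y)$. It contains a homogeneous $\bU^+$-invariant vector $wv\ne0$, where $v$ is the generator and $w\in\bU^-\otimes\DF_p$. The PBW filtration of the Verma module is $\bU^+$-stable, and its associated graded module is $\Sym(\fg/\mathfrak b)\otimes\DF_p$, with $\mathfrak b=\fh\oplus\fn$. So the symbol of $w$ is invariant under the positive unipotent subgroup of $G$. The same is true of $f_\alpha$ for simple $\alpha$.

Write the symbol as $\sigma\prod_{\alpha\text{ simple}}f_\alpha^{n_\alpha}$, where $\sigma$ is divisible by none of these $f_\alpha$. Then $\sigma$ is invariant. Its image in $\Sym(\fg/(\mathfrak b+\DZ f_\alpha))\otimes\DF_p$ is a non-zero invariant vector in a rational representation of the minimal parabolic subgroup for $\alpha$. So the weight of $\sigma$ pairs non-negatively with each simple coroot. As this weight is also $\le0$, it is zero, and $\sigma$ is a scalar. Every other PBW monomial in $w$ has the same weight and smaller degree, so it involves a non-simple root. Hence $\psi(w)\ne0$.

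By induction on a Verma filtration, the map of free modules $\Hom(P(x),N)\to\Hom_D(\DV P(x),\DV N)$ is therefore injective modulo $\fm$. So it is a split injection. Over $Q$ its image consists of all maps that respect the decompositions. Since the image is saturated, the same holds over $D$.
\end{proof}

\begin{lemma}\label{lem-stable}
The module $\DV\widetilde P(x)$ is a direct sum of objects of the categories $\hB_D(\Lambda)$.
\end{lemma}

\begin{proof}
Put $N=\widetilde P(x)$, and let $\CF$ be the set of labels of its Verma subquotients. Functions on $\CF$ act on $N\otimes Q$. It suffices to show that $\CE_\fp(\CF)$ preserves $N_\fp$ for each prime $\fp$ of height one. For then the rings $\hZ(\Lambda)$, extended by zero, preserve $N=\bigcap N_\fp$, and Lemma \ref{lem-flag} applies to $\DV N$.

Let $\fp=(p)$. Consider the Shapovalov pairing $\bU^+_\gamma\times\bU^-_{-\gamma}\to U(\fh)$ in PBW bases. The leading term of its determinant is the product of the leading terms of the diagonal entries \cite[Chapter 5]{Hum}. Because $\bU^+$ has divided powers, this is a product of coroots up to sign. So the pairing is perfect over $D_\fp$, and each $\Delta_{D_\fp}(y)$ is the graded dual of $\bU^+$ as a $\bU^+$-module. An extension of two Verma modules therefore splits over $\bU^+$. Then the generator of the quotient lifts to an invariant vector, and the extension splits. So $N_\fp$ is a direct sum of Verma modules, and all functions $\CF\to D_\fp$ preserve it.

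Let $\fp\ne(p)$, so that $\DQ\subset D_\fp$. The center of $U(\fg_\DQ)$ acts on $N_\fp$ by the functions $y\mapsto F(py-\tau)$, where $F$ is a polynomial invariant under the finite Weyl group. We check the hypothesis of Lemma \ref{lem-sep}(1).

If these functions do not separate $y\ne y'$ modulo $\fp$, then $py'-\tau\equiv w(py-\tau)$ for some $w\ne1$. So $\tau-w\tau$ is congruent to $py'-w(py)\in\DZ R$. As $D$ is flat over $S_\DZ$, the prime $\fp\cap S_\DZ$ has height at most one. It cannot contain two affine forms with independent linear parts, so $w$ is the reflection in some $\alpha\in R^+$. Then $\alpha^\vee\equiv m$ with $m\in\DZ$, and $\fp\subset\fm$ forces $m=pn$ with $n\in\DZ$. For $H=H_{\alpha,n}$ we get $\fp=(a_H)$ and $y'=s_Hy$, so $\{y,y'\}$ is a $\fp$-pair.

For any $\fp$-pair, write $y'=s_Hy=y-r\alpha$ with $r\in\DQ^\times$. An invariant rational quadratic form gives
$$
|py'-\tau|^2-|py-\tau|^2=pr|\alpha|^2a_H,
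$$
which is a uniformizer.
\end{proof}

Let $\hB^t_D(\Lambda)$ be the category of objects of $\hB_D(\Lambda)$ supported on $\CJ_t$.

\begin{proposition}\label{prop-VP}
Let $\Lambda\subset\frac1pX$ and $x\in\Lambda\cap\CJ_t$. Then $\DV P(x)$ is the indecomposable projective of $\hB^t_D(\Lambda)$ that belongs to $x$. Its character is $\sK d_x$ on $\CJ_t$.
\end{proposition}

\begin{proof}
Put $M=\DV P(x)$. By Lemmas \ref{lem-ff} and \ref{lem-stable} it is an indecomposable object of $\hB_D^t(\Lambda)$, and \eqref{eq-BGG} gives its character. It remains to lift a morphism $g\colon M\to N$ along an epimorphism $f\colon E\to N$.

If $f$ is not an isomorphism, choose $y$ maximal such that $E_{[y]}\to N_{[y]}$ is not injective. Then $E_{\succ y}\cong N_{\succ y}$. So a basis vector of the kernel of $E_{[y]}\to N_{[y]}$ lifts to an element $e\in\ker f$ supported at $y$. It belongs to an adapted basis, and $f$ factors into epimorphisms $E\to E/De\to N$. By induction we may assume that $\ker f=\SV(y)$.

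Choose a $D$-linear lift $g_1$ of $g$, and a lift $g_2$ over $Q$ that respects the decompositions. By Lemma \ref{lem-ff} the module
$$
F=\Hom_D(M,\SV(y))/\Hom(M,\SV(y))
$$
is free. The morphism $g$ lifts if and only if the class of $g_1-g_2$ in $F\otimes Q$ lies in $F$. Since $F=\bigcap F_\fp$, it is enough to lift $g$ over $D_\fp$ for each $\fp$ of height one.

By Lemma \ref{lem-sep}, the localized modules decompose along the $\fp$-pairs in $\CJ_t$ and the remaining points. At a single point the lift exists by freeness. On a pair $v\prec v'$, the part of $M_\fp$ is the fibre product of its two projections over a vector space over the residue field $K$ of $D_\fp$. So it is a direct sum of copies of $\CE_\fp(\{v,v'\})$, $\SV(v')$ and $\SV(v)$. On summands of the first kind $g$ lifts because they are free. On those of the second kind it lifts because $E_\fp\cap E_{v'}=(E_{[v']})_\fp$ maps onto $N_\fp\cap N_{v'}=(N_{[v']})_\fp$.

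The third kind does not occur. By Lemma \ref{lem-ff} it would give a summand $P'$ of $P(x)_\fp$ with $P'\otimes Q\cong\Delta_Q(v)$. By base change, $\Hom(P',\Delta_K(v))\ne0$ and $\Hom(P',\Delta_K(v'))=0$. But $K$ has characteristic zero. If $H_{\alpha,n}$ is the hyperplane of the pair, then $\langle pv'-\tau,\alpha^\vee\rangle=p(\langle v',\alpha^\vee\rangle-n)$ in $K$, and this is a positive integer. By Verma's theorem \cite[4.6]{Hum}, $\Delta_K(v)$ embeds into $\Delta_K(v')$, a contradiction.
\end{proof}

\section{Multiplicities of baby Verma modules}\label{sec-mult}

\begin{theorem}\label{thm-mult}
Let $p$ be any prime, and let $k$ be a field of characteristic $p$ or a complete discrete valuation ring of residue characteristic $p$. Let $x,y\in\frac1pX$. If $y\in\hW x$, then
$$
[Z(py-\rho):L(px-\rho)]=\rk\SB(A_x^-)_{[B]}\qquad\text{for all }B\in\CK_y.
$$
Otherwise the multiplicity is zero.
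\end{theorem}

The last claim is the linkage principle, and it follows from Proposition \ref{prop-VP}. For the formula, Theorem \ref{thm-proj}(3) allows us to take $\SB(A)$ and $\SY_A$ over $\ol D$. We construct projective $\hZ$-modules over $D$ for all alcoves, including those whose closure does not meet $\frac1pX$. Reduction modulo $p$, denoted by a bar, gives two inequalities between their characters and the $b_A$. A symmetry argument then forces equality.

All functions below are supported on finite unions of sets $\{\succeq A\}$. Such a function has a unique, locally finite expansion in any unitriangular family, such as the $b_C$.

\subsection{Projectives on $\CA$ over $D$}
Fix $A$, with $\lambda$ and $\Theta$ as in Section \ref{sec-proj}, and let $\pi_0\colon\CA\to\lambda+\DZ R$ be the projection. Given $t\ge\hgt A$, choose $t'$ much larger than $t$, and let $M=\DV P(\lambda)$ be formed in $\CO^{t'}_D$. Put
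$$
\SX=\Theta\,\pi_0^*M.
$$
The right adjoint of $\Theta\pi_0^*$ preserves Verma flags and epimorphisms, and it moves supports by a bounded distance. So $\SX^{\CJ_t}$ is projective in $\hB_D^t(\CA)$ by Proposition \ref{prop-VP}.

As $Z(p\lambda-\rho)$ and its twists are simple, $d_\lambda$ is the characteristic function of $\lambda$. On characters $\sK$ commutes with translation and wall crossing. Hence $\ch\SX=\sK\ch\SY_A$ on $\CJ_t$. In particular $m_A(\SX)=1$, so $\hB^t_D(\CA)$ has an indecomposable projective $\SP^t(A)$ that belongs to $A$.

By Lemma \ref{lem-KS}, truncating $\SP^t(A)$ at a smaller height gives the corresponding object for that height. So the characters of the $\SP^t(A)$ combine to a function $r_A$ on $\CA$. Write
\begin{equation}\label{eq-exp}
r_A=\sum_Cc_{A,C}\,b_C,\qquad\sK\ch\SY_A=\sum_Cn_{A,C}\,r_C.
\end{equation}
Then $n_{A,C}=m_C(\SX)$ for $C\in\CJ_t$. In particular $n_{A,A}=1$, and $n_{A,C}=0$ unless $C\succeq A$.

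\begin{lemma}\label{lem-ineq}
For all $A$ and $C$ we have $c_{A,C}\ge0$ and $n_{A,C}\ge m_C(\SY_A)$.
\end{lemma}

\begin{proof}
Choose $t$ such that $C\in\CJ_t$. A filtration of $M$ by standard objects makes $\ol{\pi_0^*M}$ an iterated extension in $\bC_{\ol D}$ of the projectives $\ul{\CK_\nu}$. So it is their direct sum, and $\ol\SX$ is a direct sum of objects $\SB(B)$. For $B\in\CJ_t$ the truncation $\SB(B)^{\CJ_t}$ is indecomposable, since its numbers $m_{B'}$ add up to $1$. The summand $\ol{\SP^t(A)}$ of $\ol\SX{}^{\CJ_t}$ is therefore a direct sum of such truncations. This proves the first inequality.

An epimorphism $M\to\SV(\lambda)$ induces $\epsilon\colon\pi_0^*M\to\pi_0^*\SV(\lambda)$. Let $j\colon\ul{\CK_\lambda}\to\ol{\pi_0^*M}$ be a section of $\ol\epsilon$ in $\bC_{\ol D}$. Put $N=\Theta^\vee\SV(C)$, over $D$. Let $f'\colon\SY_A\to\ol{\SV(C)}$ be a morphism, with adjoint $g'\colon\ul{\CK_\lambda}\to\ol N$. Lift $g'(1)$ to $v\in N_{\CI_\lambda}=(\pi_{0*}N)_{\succeq\lambda}$.

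The image of $v$ in $(\pi_{0*}N)_{[\lambda]}$ defines a morphism $M\to\SV(\lambda)\to(\pi_{0*}N)_{[\lambda]}$. Since $M$ is projective, this lifts to $(\pi_{0*}N)_{\succeq\lambda}$. By adjunction we get $g\colon\pi_0^*M\to N$ with $g(m)_B=\epsilon(m)_Bv_B$ for all $B\in\CK_\lambda$. So $\ol gj(1)$ and $g'(1)$ agree on $\CK_\lambda$, which means that $g'-\ol gj$ is negligible.

Let $f\colon\SX\to\SV(C)$ be adjoint to $g$. By Lemma \ref{lem-adj}, $f'-\ol f\circ\Theta(j)$ is negligible, so it vanishes on $(\SY_A)_{[C]}$. Thus each linear form on $(\SY_A)_{[C]}$ that comes from a morphism is the pullback along $\Theta(j)$ of a form on $\ol\SX_{[C]}$ that comes from $\Hom(\SX,\SV(C))$. Hence $m_C(\SY_A)\le m_C(\SX)$.
\end{proof}

\subsection{Alcoves attached to weights}
Fix an orbit $\Lambda\subset\frac1pX$ with projection $\pi$, and put $\CA_\Lambda=\{A_x^-\mid x\in\Lambda\}$. This set is stable under $\DZ R$.

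\begin{lemma}\label{lem-sing}
Let $A=A_x^-$ with $x\in\Lambda$. Then $r_A=\sK(d_x\circ\pi)$, and $n_{A,A+\gamma}=0$ for all $\gamma>0$.
\end{lemma}

\begin{proof}
Let $P=\DV P(x)$, formed in $\CO_D^{t'}$. As before, $(\pi^*P)^{\CJ_t}$ is projective in $\hB_D^t(\CA)$. By adjunction and Proposition \ref{prop-trans}, the pairing of $\pi^*P$ at $B\in\CK_y$ is that of $P$ at $y$, multiplied by $\prod_{H\in\CH(A_y^-,B)}a_H$. This factor lies in $\fm$ unless $B=A_y^-$. So $(\pi^*P)^{\CJ_t}\cong\SP^t(A)$, which proves the first claim.

Suppose that $n_{A,A+\gamma}\ne0$. Then $\SX$ maps onto $\SV(A+\gamma)$, so $\pi_*\SX$ maps onto $\SV(x+\gamma)$. Using the right adjoint $\pi^!$, we see that $(\pi_*\SX)^{\CJ_t}$ is projective in $\hB_D^t(\Lambda)$. Put $\chi(y)=\sum_{B\in\CK_y}\ch\SY_A(B)$. By Proposition \ref{prop-VP} we have $\sK\chi=\sum_ym_y(\pi_*\SX)\,\sK d_y$ on $\CJ_t$. Cancelling $\sK$ and letting $t$ grow, we get $\chi\ge d_{x+\gamma}$.

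The function $\chi$ is supported on $\{\succeq x\}$. It is $\CW_\lambda$-invariant, because $\CK_\lambda$ is, and wall crossing acts on characters from the right. The function $d_x$ is also $\CW_\lambda$-invariant. Indeed, by the choice of $\lambda$ the weight $\mu=p(x-\lambda)+(p-1)\rho$ is restricted, and $d_x(y)$ is the coefficient of $\ch L(\mu)$ in $e^{p(y-\lambda)}\ch L((p-1)\rho)$. The finite Weyl group permutes the simple characters and fixes these two.

Let $w\in\CW_\lambda$ be the involution whose linear part is the longest element $w_0$. Then $d_{x+\gamma}(wx+\gamma)=d_x(wx)=d_x(x)=1$. So $\chi$ does not vanish at $wx+\gamma$, nor at its image $x+w_0\gamma$ under $w$. As $w_0\gamma<0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mult}]
Write $\sK^{-1}r_A=\sum_Ce_{A,C}\,b_C$. Then $e_{A,A}=1$, and $e_{A,C}=0$ unless $C\succeq A$. From \eqref{eq-exp} and Lemma \ref{lem-inv} we obtain
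$$
c_{A,C}=\sum_{\gamma\ge0}\kappa(\gamma)\,e_{A,C-\gamma},\qquad m_C(\SY_A)=\sum_Bn_{A,B}\,e_{B,C}.
$$

We claim that $e_{A,C}=0$ for all $A\in\CA$ and $C\in\CA_\Lambda$ with $C\ne A$. Otherwise take a counterexample with $\ell(C)-\ell(A)$ minimal. The second equation becomes $m_C(\SY_A)=e_{A,C}+n_{A,C}$. By Lemma \ref{lem-ineq} we get $e_{A,C}<0$ and $n_{A,C}>0$. By Lemma \ref{lem-sing} it follows that $C\notin A+\DZ R$. By minimality, the first equation then becomes $c_{A,C}=e_{A,C}<0$. This contradicts Lemma \ref{lem-ineq} and proves the claim.

Now let $A=A_x^-$ with $x\in\Lambda$. Lemma \ref{lem-sing} and the claim give
$$
d_x\circ\pi-b_A=\sum_{C\notin\CA_\Lambda}e_{A,C}\,b_C.
$$
Each $s$ with $\pi(As)=\pi(A)$ satisfies $A\prec As$. So by Lemma \ref{lem-inv} the left hand side is constant on the fibres of $\pi$. If it were non-zero, an alcove of minimal length in its support would lie in $\CA_\Lambda$. But such an alcove is one of the $C$ on the right hand side. Hence $d_x\circ\pi=b_A$.
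\end{proof}

\begin{thebibliography}{FL18b}

\bibitem[Abe19]{Abe19} N.~Abe, \emph{A Hecke action on $G_1T$-modules}, arXiv:1904.11350.

\bibitem[Abe25]{Abe25} N.~Abe, \emph{Braden--MacPherson sheaves on alcoves}, arXiv:2510.11093.

\bibitem[AJS94]{AJS} H.~H.~Andersen, J.~C.~Jantzen, W.~Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).

\bibitem[Bil99]{Bil} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math.~J. \textbf{96} (1999), 205--224.

\bibitem[Fie08]{Fie} P.~Fiebig, \emph{Sheaves on moment graphs and a generalization of Verma flags}, Adv.~Math. \textbf{217} (2008), 683--712.

\bibitem[FL15]{FL15} P.~Fiebig, M.~Lanini, \emph{Sheaves on the alcoves I: Projectivity and wall crossing functors}, arXiv:1504.01699.

\bibitem[FL18a]{FL18a} P.~Fiebig, M.~Lanini, \emph{Sheaves on the alcoves and modular representations I}, arXiv:1801.03959.

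\bibitem[FL18b]{FL18b} P.~Fiebig, M.~Lanini, \emph{Sheaves on the alcoves and modular representations II}, arXiv:1801.03958.

\bibitem[Hum08]{Hum} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer.~Math.~Soc., 2008.

\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer.~Math.~Soc., 2003.

\bibitem[KK86]{KK} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv.~Math. \textbf{62} (1986), 187--237.

\bibitem[Kum02]{Kum} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem[Lan12]{Lan} M.~Lanini, \emph{On the stable moment graph of an affine Kac--Moody algebra}, arXiv:1210.3218.

\bibitem[Los23]{Los} I.~Losev, \emph{Quantum category O vs affine Hecke category}, arXiv:2310.03153.

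\bibitem[Lus80]{Lus} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv.~Math. \textbf{37} (1980), 121--164.

\bibitem[RS25]{RS} S.~Riche, Q.~Situ, \emph{Equivariant Koszul duality, modular category $\mathcal O$, and periodic Kazhdan--Lusztig polynomials}, arXiv:2511.18518.

\bibitem[RW21]{RW21} S.~Riche, G.~Williamson, \emph{A simple character formula}, Ann.~H.~Lebesgue \textbf{4} (2021), 503--535.

\bibitem[RW22]{RW22} S.~Riche, G.~Williamson, \emph{Smith--Treumann theory and the linkage principle}, Publ.~Math.~IH\'ES \textbf{136} (2022), 225--292.

\bibitem[Sit22]{Sit} Q.~Situ, \emph{Center of the category $\mathcal O$ for a hybrid quantum group}, arXiv:2211.03139.

\bibitem[Sob20]{Sob} P.~Sobaje, \emph{On character formulas for simple and tilting modules}, Adv.~Math. \textbf{369} (2020), 107172.

\end{thebibliography}

\end{document}
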